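# Convex Conditional Quantum Priors of Polynomial Size for Chaotic Fluid Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional quantum priors predict invariant statistics of a chaotic flow at parameter values absent from training. The graph quantum circuit Born machine (Graph QCBM) of Zhou et al. does this accurately in simulation. However, it has no error guarantee, its training is nonconvex, and its size is exponential in the number $D$ of observables. We construct a conditional prior for which minimizing the same Jensen–Shannon loss is a convex program. For every family of targets, its expected error at unseen parameter values is at most $1+\eta$ times that of the best Graph QCBM of a given depth, plus $\varepsilon$. The same comparison holds against every Born machine of encoding bandwidth $\Omega$. At fixed $\eta$, $O((\Omega+\log(1/\varepsilon))\varepsilon^{-1/3})$ training conditions suffice for any number of bins, and order $\Omega\varepsilon^{-1/3}$ are necessary in the worst case. For deterministic Lorenz-63, Kuramoto–Sivashinsky and Kolmogorov flow, with randomly shifted bins, the prior needs only polynomially many weights and gates in $D$. The results are theoretical, and we report no experiments.

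## 1 Introduction

Individual trajectories of a chaotic flow cannot be predicted far ahead [1], so long forecasts are judged largely by their statistics. Neural predictors reproduce these statistics better when training penalizes departures from the invariant measure [2, 3]. Quantum-informed machine learning stores the reference distribution in a quantum generative model, called a *prior* [4]. Zhou et al. [5] make this prior conditional on a system parameter. Their Graph QCBM is trained at five parameter values and is accurate at the unseen values they test.

Three questions remain. No theorem controls the error at unseen values, where chaotic statistics need not even vary continuously. Gradient training may miss the best circuit in the model class. Finally, the Graph QCBM has a weight on every edge of the bin grid, so its size is exponential in the number of observables. Zhou et al. identify this growth as an obstacle to richer targets.

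Earlier work addresses parts of these questions. Wang et al. [6] represent multipoint statistics with polynomially many weights, assuming that the statistics are efficiently preparable. Balló-Gimbernat et al. [7] train conditional Born machines using efficient classical estimates of a loss and its gradients. General bounds for quantum models give a generalization gap of order $K^{-1/2}$ from $K$ examples, with a prefactor depending on the number of trainable gates [8] or encoding frequencies [9]. We allow a factor $1+\eta$ in the comparison and obtain a remainder of order $K^{-3}$, with no dependence on the number of gates or bins.

Our *convex prior* uses the Fourier coefficients of the bin probabilities as its weights. Fitting Fourier coefficients is familiar from classical surrogates [10], and converting them to a circuit uses a known factorization [11, 12]. The analysis also draws on Hilbert space embeddings of losses [13] and on least squares with random designs [14]. Its main new ingredient is an approximation estimate for Born distributions that is uniform in the number of bins and remains valid when probabilities vanish.

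We prove the following:

1. **Prior accuracy.** A convex program matches the best Born machine of a given bandwidth at unseen conditions, up to a factor $1+\eta$ and an additive $\varepsilon$. No regularity of the targets is assumed (Theorem 6).
2. **Training coverage.** With $K$ training conditions, the remainder is of order $(\Omega/K)^3$. No learning method can improve this order (Theorems 4 and 5).
3. **Parameter efficiency.** For the three systems of [5], this accuracy requires polynomially many weights in $D$. On shifted grids, we also prove the preparability assumption of [6] for these systems (Proposition 3 and Section 3.2.3).

## 2 Methods

We retain the statistical targets and training loss of [5]. We change the parameterization of the prior and the placement of the training conditions.

### 2.1 Statistical Targets and Test Error

Rescale the system parameter $\lambda$ linearly to $\tau\in I=[-1,1]$. The target $p_\tau$ is a probability vector on $M$ bins, such as an occupancy histogram or a normalized spectrum. It may be random, as when it is estimated from trajectories with random initial states. We assume only that its law is measurable in $\tau$.

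The test error of a conditional prior $q=(q_\tau)$ is

$$
R(q)=\frac12\int_I \mathbb E\,D_{\rm JS}(q_\tau,p_\tau)\,d\tau ,
$$

where $D_{\rm JS}$ is the Jensen–Shannon (JS) divergence with natural logarithms. The expectation is over a fresh target. This is the continuum version of the mean unseen JS reported in [5].

We use two known facts. First, with $T(p,q)=\sum_i(p_i-q_i)^2/(p_i+q_i)$, we have $T/4\le D_{\rm JS}\le T/2$ [15]. Writing ${\rm TV}=\frac12\|p-q\|_1$, this gives

$$
\tfrac12{\rm TV}^2\le \tfrac14T\le D_{\rm JS}\le\tfrac12T\le{\rm TV}. \tag{1}
$$

Second, JS is a squared Hilbert space distance [16, 17]:

$$
D_{\rm JS}(p,q)=\|\Phi(p)-\Phi(q)\|_{\mathcal H}^2,\qquad
\Phi(p)(i,\omega)=p_i^{1/2+\mathrm i\omega}. \tag{2}
$$

Here $\mathcal H=L^2(\nu)^M$, regarded as a real Hilbert space, and

$$
\nu(d\omega)=\frac{\operatorname{sech}(\pi\omega)}{2(1+4\omega^2)}\,d\omega .
$$

In particular, $\sqrt{R}$ is an $L^2$ distance to the target and obeys the triangle inequality.

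### 2.2 Conditional Prior Learning

Let $\mathcal Q_\Omega$ contain all families

$$
q_\tau(i)=\|\Pi_i\psi(\tau)\|^2,\qquad
\psi(\tau)=V_\ell e^{-\mathrm i\tau G_\ell}\cdots V_1e^{-\mathrm i\tau G_1}\psi_0,\qquad
2\sum_j\|G_j\|\le\Omega .
$$

The $V_j$ are unitary, the $G_j$ are Hermitian, $\psi_0$ is a unit vector, and the $\Pi_i$ are orthogonal projections summing to the identity. All are independent of $\tau$. The finite dimension and the depth are arbitrary, so ancillas and fixed noise channels are included.

We call $\Omega$ the *bandwidth*. Each $q_\tau(i)$ is defined for all real $\tau$ and has frequencies in $[-\Omega,\Omega]$. Moreover,

$$
\|\psi'\|\le\Omega/2,\qquad \|\psi''\|\le\Omega^2/4. \tag{3}
$$

A Graph QCBM with $L$ layers on $n$ qubits has $Ln$ encoding rotations, each of slope at most $\pi/2$. It therefore lies in $\mathcal Q_\Omega$ with $\Omega=\pi Ln/2$, for all weights and reference states. The conditional quantum neural network and coin walk of [5] use the same encoding and are also covered.

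For training, divide $I$ into $K$ equal cells. Draw one uniform value $\tau_j$ in each cell and a target $p_j$ at that value, independently across cells. The loss is

$$
\widehat R(q)=\frac1K\sum_{j=1}^K D_{\rm JS}(q_{\tau_j},p_j).
$$

For fixed $q$, we have $\mathbb E\widehat R(q)=R(q)$.

### 2.3 Convex Born Machine

Let $\mathcal C_m$ be the convex set of families

$$
q_\tau(i)=\sum_{|l|\le m}c_{il}\,e^{\mathrm i\pi l\tau/2}
$$

that are probability vectors for every real $\tau$. The convex prior minimizes $\widehat R$ over $\mathcal C_m$.

Every such family is a Born machine. We include the short factorization argument from [11, 12].

**Lemma 1.** *Every $q\in\mathcal C_m$ is the measurement distribution of a state*

$$
\prod_{j=1}^{m'}\bigl(\mathbb 1+(z-1)v_jv_j^\dagger\bigr)v_0,\qquad z=e^{\mathrm i\pi\tau/2},\quad m'\le m,
$$

*with fixed unit vectors $v_j$. Hence $\mathcal C_m\subset\mathcal Q_{\pi m/2}$.*

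*Proof.* By the Fejér–Riesz theorem, $q_\tau(i)=|a_i(z)|^2$ for polynomials $a_i$ of degree at most $m$. The vector $a(z)=\sum_lA_lz^l$ has unit norm on $|z|=1$. If its degree is $m'\ge1$, comparing coefficients gives $A_0^\dagger A_{m'}=0$.

Let $P$ project onto $A_{m'}$. Then $(\mathbb 1+(z^{-1}-1)P)a(z)$ is a polynomial of lower degree and unit norm, and induction gives the product. Up to a global phase, each factor is $e^{-\mathrm i\tau G}$ with $\|G\|=\pi/4$. ∎

Conversely, $\mathcal C_m$ approximates every Born machine of slightly smaller bandwidth, including those with trainable frequencies.

**Lemma 2.** *Let $r\ge1$ be an integer and $m\ge2\Omega/\pi+2r$. For every $q\in\mathcal Q_\Omega$ there is $\tilde q\in\mathcal C_m$ with $D_{\rm JS}(q_\tau,\tilde q_\tau)\le2^{1-r}$ on $I$.*

*Proof.* Let $\kappa(t)$ be the probability density proportional to $(\sin x/x)^{2r}$, where $x=\pi t/2$. Its Fourier transform is supported in $[-r\pi,r\pi]$. Since $(\sin x/x)^{2r}\ge1-rx^2/3$, the unnormalized integral over $t$ is at least $r^{-1/2}$. The unnormalized mass outside $[-1,1]$ is at most $2(2/\pi)^{2r}/(2r-1)$. Thus $\kappa$ has mass at most $2^{1-r}$ there.

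Set $\chi=\mathbf 1_{[-2,2]}*\kappa$ and

$$
\tilde q_\tau=\sum_{l\in\mathbb Z}\chi(\tau+4l)\,q_{\tau+4l}.
$$

The weights are nonnegative and sum to one, so $\tilde q$ is a continuous family of probability vectors with period 4. Its Fourier coefficients are proportional to samples of the Fourier transform of $\chi q$, which vanishes beyond $\Omega+r\pi$. Hence $\tilde q\in\mathcal C_m$. On $I$ we have $\chi\ge1-2^{1-r}$, and (1) completes the proof. ∎

**Training.** Let $U$ be the set of bins occupied by at least one training target. A bin outside $U$ contributes $\frac{\log2}{2}q_{\tau_j}(i)$ to each divergence. This is linear, so moving all mass outside $U$ into a single unoccupied bin leaves $\widehat R$ unchanged. It also preserves $\mathcal C_m$. A global minimizer therefore needs at most $|U|+1$ bins and

$$
P_{\rm convex}\le(2m+1)|U| \tag{4}
$$

real weights, together with the bin labels.

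The loss is convex and bounded. Nonnegativity of each bin is a semidefinite constraint of size $m+1$ [18]. The feasible coefficients are bounded and contain a ball of inverse polynomial radius around the uniform family. The ellipsoid method [19] therefore reaches additive tolerance $\xi$ in a number of arithmetic operations polynomial in $m$, $K$, $|U|$ and $\log(1/\xi)$.

## 3 Results

### 3.1 Dynamical Systems and Prior Observables

We consider the deterministic systems and ranges of [5]:

- Lorenz-63, with Rayleigh parameter in $[26,38]$;
- the periodic Kuramoto–Sivashinsky (KS) equation with zero spatial mean and fourth-order coefficient in $[0.6,1.2]$;
- two-dimensional Kolmogorov flow with linear drag and $Re\in[400,1000]$.

Each has a global attractor $A_\lambda$ that supports all its invariant probability measures. Put $\mathcal A=\{(x,\lambda):x\in A_\lambda\}$, using a fixed Sobolev norm on $x$ for the two partial differential equations. Appendix D shows that, for $0<\varrho\le1$,

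$$
\mathcal A\text{ is covered by at most }C\varrho^{-d}\text{ balls of radius }\varrho. \tag{5}
$$

The constants $C,d$ depend only on the system, the range and the norm. For Lorenz-63 we may take $d=4$.

Let $\mathcal O_1,\dots,\mathcal O_D:\mathcal A\to[0,1]$ have Lipschitz constant at most $\Lambda\ge1$. Examples with $\Lambda$ independent of $D$ include rescaled point values and derivatives of bounded order, taken at any locations and at time lags in a fixed window.

Each axis has $b\ge2$ bins, with index $\lfloor(b-1)\mathcal O_j+\zeta_j\rfloor$. The shifts $\zeta_j$ are independent and uniform on $[0,1)$. They are drawn once and shared by all conditions. The joint grid has $M=b^D$ bins.

**Proposition 3.** *Let $S$ be the set of joint bins met by $\mathcal A$. Then*

$$
\mathbb E|S|\le eC(2\Lambda Db)^d .
$$

*Proof.* Apply (5) with $\varrho=1/(2\Lambda Db)$. On each ball, $(b-1)\mathcal O_j$ varies by less than $1/D$. Its bin index takes at most two values, and takes two with probability at most $1/D$. By independence, the expected number of joint bins met by the ball is at most $(1+1/D)^D\le e$. Sum over the balls. ∎

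Thus a single set of polynomial size supports the histogram of every invariant measure at every parameter value.

### 3.2 Conditional Prior Learning

#### 3.2.1 Training Coverage and Generalization

The next theorem holds for arbitrary targets, including spectra and families with jumps.

**Theorem 4.** *Let $\Omega\ge1$ and $K=kJ$, with integers $k\ge7$ and $J\ge1$. Fix a nonempty class $\mathcal C\subset\mathcal Q_\Omega$. Suppose that an estimator $\hat q\in\mathcal C$ satisfies $\widehat R(\hat q)\le\inf_{\mathcal C}\widehat R+\xi$. Then*

$$
\sqrt{\mathbb E R(\hat q)}\le\Bigl(1+\frac{10}{\sqrt k}\Bigr)
\Bigl[\inf_{q\in\mathcal C}\sqrt{R(q)}+124\Bigl(\frac{k\Omega}{K}\Bigr)^{3/2}+\sqrt\xi\Bigr]. \tag{6}
$$

Appendices A and B give the proof. Bandwidth is the only measure of model size in (6). The theorem also applies to a Graph QCBM with a fixed reference state, provided its loss can be minimized globally.

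One consequence is consistency. For exact targets, extend $p_\tau$ to period 4 by reflection. Its Fejér means lie in $\mathcal C_m$ and converge to it in $L^1$, so $\inf_{\mathcal C_m}R\to0$ by (1). Hence $\mathbb ER(\hat q)\to0$ whenever $m,k\to\infty$, $mk/K\to0$ and $\xi\to0$. This holds across periodic windows and bifurcations.

The cubic remainder is optimal, even for adaptive methods that are allowed a large constant factor.

**Theorem 5.** *There is an absolute constant $c>0$ with the following property. Let $A\ge1$, $K\ge m\ge1$ and $M\ge13K/m+1$. For every randomized method that observes exact targets at $K$ adaptively chosen conditions, some deterministic target family satisfies*

$$
\mathbb ER(\hat q)\ge A\inf_{q\in\mathcal C_m}R(q)+cA^{-3}(m/K)^3 .
$$

The proof is in Appendix C. For $\Omega\ge2$, take $m=\lfloor2\Omega/\pi\rfloor$, so that $\mathcal C_m\subset\mathcal Q_\Omega$. Matching $\mathcal Q_\Omega$ up to a fixed factor and a small additive $\varepsilon$ then requires order $\Omega\varepsilon^{-1/3}$ conditions.

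#### 3.2.2 Parameter Efficiency and Accuracy

We can now state the main result.

**Theorem 6.** *Let $\Omega\ge1$ and $\eta,\varepsilon\in(0,1)$. Set*

$$
\delta=\frac{\eta\varepsilon}{175},\qquad
m=\Bigl\lceil\frac{2\Omega}{\pi}\Bigr\rceil+2\Bigl\lceil\log_2\frac2\delta\Bigr\rceil .
$$

*There is $K=O(m\,\eta^{-7/3}\varepsilon^{-1/3})$, with an absolute implied constant, for which the convex prior trained to tolerance $\delta$ has the following properties.*

*(a) For every target family on any number of bins,*

$$
\mathbb ER(\hat q)\le(1+\eta)\inf_{q\in\mathcal Q_\Omega}R(q)+\varepsilon. \tag{7}
$$

*(b) For occupancy targets of states on the attractors in Section 3.1, with probability at least $1-\beta$ over the grid shifts,*

$$
P_{\rm convex}\le(2m+1)|S|\le eC\beta^{-1}(2m+1)(2\Lambda Db)^d .
$$

*(c) Suppose that each training histogram in (b) uses $N_s\ge|S|/(2\delta)$ independent samples from an invariant measure $\mu_\lambda$. Then (7) also holds with $R$ measured against the exact histograms of $\mu_\lambda$.*

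*Proof.* Take $k=\lceil(100/\eta)^2\rceil$ and $J=\lceil(\pi m/2)(124^2/\delta)^{1/3}\rceil$, and let $K=kJ$. Write $R_*=\inf_{\mathcal Q_\Omega}R$. Lemma 2 gives $\inf_{\mathcal C_m}\sqrt R\le\sqrt{R_*}+\sqrt\delta$. By Lemma 1, Theorem 4 applies to $\mathcal C_m$ with bandwidth $\pi m/2$. Therefore

$$
\sqrt{\mathbb ER(\hat q)}\le(1+\eta/10)\bigl(\sqrt{R_*}+3\sqrt\delta\bigr).
$$

In case (c), equation (1) bounds the expected JS between an empirical histogram $\hat p$ and its mean $p$ by

$$
\tfrac12\sum_{i:\,p_i>0}\frac{\mathbb E(\hat p_i-p_i)^2}{p_i}\le\frac{|S|}{2N_s}\le\delta .
$$

Two uses of the triangle inequality give the same estimate for exact histograms, with $5\sqrt\delta$ in place of $3\sqrt\delta$. In both cases, squaring yields

$$
\mathbb ER(\hat q)\le\Bigl(1+\frac\eta4\Bigr)\Bigl[\Bigl(1+\frac\eta4\Bigr)R_*+\Bigl(1+\frac4\eta\Bigr)25\delta\Bigr]\le(1+\eta)R_*+\varepsilon .
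$$

Part (b) follows from $U\subset S$, equation (4), Proposition 3 and Markov's inequality. ∎

With $\Omega=\pi Ln/2$, the infimum in (7) includes the Graph QCBM whose weights minimize the test error itself. Table 1 compares the resources. For each fixed system, the training time and the sample size in (c) are also polynomial in $D$, $b$, $L$, $1/\eta$ and $1/\varepsilon$.

| Comparison | Graph QCBM [5] | Convex prior |
|---|---|---|
| Trainable weights | $L[D(b-1)b^{D-1}+2n]$ | $O\bigl((Ln+\log\frac1\varepsilon)(Db)^d\bigr)$ |
| Qubits | $n=D\log_2b$ | $O(\log(Db))$ |
| Training | Nonconvex | Convex |
| Unseen error | Measured in simulation | Bounded by (7) |

*Table 1. Resources for a fixed system and fixed $\eta$, $\beta$ and $\Lambda$.*

A constant factor increase in $m$ can make the convex prior strictly more accurate.

**Proposition 7.** *Let $m=8Ln$. There is a target in $\mathcal C_m$, supported on two bins, for which every Graph QCBM with $L$ layers on $n$ qubits has $R\ge1/128$.*

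*Proof.* Put $f(\tau)=\cos(m\pi\tau/2)$ and give the two bins probabilities $(1\mp f)/2$. The mean of $p_\tau(1)f$ over $I$ is $-1/4$. By (3), a Graph QCBM satisfies $|\partial_\tau q_\tau(1)|\le\pi Ln/2$. Integration by parts bounds the absolute value of the mean of $q_\tau(1)f$ by $Ln/m=1/8$. The mean TV is thus at least $1/8$. Apply (1) and Jensen's inequality. ∎

On this constructed target, the 2,976-weight model of [5] cannot reach that paper's threshold of $5\times10^{-3}$. The convex prior represents it exactly with at most 1,538 weights.

#### 3.2.3 Hardware Feasibility

Apply Lemma 1 on the at most $|S|+1$ retained bins. Each factor consists of an inverse state preparation, a phase on one basis state, and a state preparation. Each of these takes $O(|S|)$ one-qubit and CNOT gates [22]. The full prior therefore uses $O(m|S|)$ gates on $\lceil\log_2(|S|+1)\rceil$ qubits, without postselection. A stored table converts the measured index to its bin label.

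One can also work directly on the $n=D\log_2b$ qubits of the original grid. A state with $|S|$ nonzero amplitudes can be prepared with $O(n|S|)$ gates [23]. By Proposition 3, at fixed $b$, every invariant $D$-point histogram on the shifted grid is thus exactly preparable with polynomially many gates in $D$, with probability at least $1-\beta$. This proves the assumption of [6] for the three systems considered here. It does not cover the three-dimensional and weather data studied there.

### 3.3 Effect on Prior Regularization

The convex prior can replace the Graph QCBM in the predictor penalty of [5]. For every rollout histogram $p^{\rm roll}$, equation (2) gives

$$
\Bigl|\sqrt{D_{\rm JS}(p^{\rm roll},\hat q_\tau)}-\sqrt{D_{\rm JS}(p^{\rm roll},p_\tau)}\Bigr|\le\sqrt{D_{\rm JS}(\hat q_\tau,p_\tau)} .
$$

Theorem 6 therefore controls the mean error of the penalty at unseen conditions, simultaneously for all predictors. It does not bound trajectory error, and we claim no improvement on the forecast results of [5].

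## 4 Discussion

The number of training conditions is governed by the encoding bandwidth. The number of weights is governed by the bandwidth and the attractor dimension. The full grid size $b^D$ enters neither bound.

The gains are asymptotic. The constants in Theorem 4 give no useful bound for five training conditions. On the $16\times16$ grid of [5], matching the full bandwidth calls for $m\ge48$, which can require more weights than the Graph QCBM. We have not shown that the convex prior improves the JS values measured on that benchmark. For KS and Kolmogorov flow, the exponent $d$ is also large.

The convex prior can be evaluated classically in polynomial time, so these results imply no quantum advantage. For a fixed system in Section 3.1, the exponential storage saving over a full table is also available to a sparse classical table.

## 5 Conclusion

A conditional quantum prior trained by convex optimization matches the best Graph QCBM at unseen conditions, up to arbitrarily small relative and additive errors. The guarantee needs no regularity of the invariant statistics, and its cubic remainder is optimal. For Lorenz-63, KS and Kolmogorov flow, the number of weights falls from exponential to polynomial in the number of observables.

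## Appendix A. Piecewise Affine Approximation of Born Distributions

The curve $\Phi(q_\tau)$ can fail to be smooth where a bin probability vanishes. The following lemma controls these singularities across all bins at once.

**Lemma 8.** *Let $\Omega\ge1$ and $q\in\mathcal Q_\Omega$. Divide $I$ into $J$ equal blocks. There is $g:I\to\mathcal H$, affine on each block $B$, such that*

$$
\frac1J\sum_B\sup_{\tau\in B}\|\Phi(q_\tau)-g(\tau)\|_{\mathcal H}^2\le961\,(\Omega/J)^3 .
$$

*Proof.* If $J<\Omega$, take $g=0$, since $\|\Phi(q_\tau)\|_{\mathcal H}^2=\nu(\mathbb R)\le1/2$. Assume $J\ge\Omega$ and put $h=2/J$. Fix a bin $i$ and write $x(\tau)=\Pi_i\psi(\tau)$. All inner products below are real parts. Define

$$
E_i=\|x'(-1)\|^2+\|x'(1)\|^2+3\int_I\|x'\|\,\|x''\|\,d\tau .
$$

Orthogonality, Cauchy–Schwarz and (3) give

$$
\sum_iE_i\le\tfrac12\Omega^2+\tfrac34\Omega^3\le\tfrac54\Omega^3,\qquad
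\sum_i\int_I\|\Pi_i\psi''\|^2d\tau\le\tfrac18\Omega^4. \tag{8}
$$

**Time spent near zero.** We claim that, for every $s>0$,

$$
\int_{\{\|x\|\le s\|x'\|\}}\|x'\|^2\,d\tau\le3sE_i. \tag{9}
$$

For $y\ne0$, put $\varrho=(\|x\|^2+s^2\|y\|^2)^{1/2}$ and $\Gamma(x,y)=\|y\|\langle x,y\rangle/\varrho$. Set $\Gamma(x,0)=0$. Then $|\Gamma|\le\|y\|^2$, and

$$
\partial_x\Gamma[y]=\|y\|\Bigl(\frac{\|y\|^2}{\varrho}-\frac{\langle x,y\rangle^2}{\varrho^3}\Bigr)\ge\frac{s^2\|y\|^5}{\varrho^3}.
$$

Differentiating in $y$ produces three terms, each of norm at most $\|y\|$. Thus, wherever $x'\neq0$,

$$
\frac{d}{d\tau}\Gamma(x,x')\ge\frac{s^2\|x'\|^5}{\varrho^3}-3\|x'\|\,\|x''\| .
$$

The analytic function $x'$ either vanishes identically or has finitely many zeros in $I$, and $\Gamma(x,x')$ is continuous across them. Integration gives $\int_I s^2\|x'\|^5\varrho^{-3}d\tau\le E_i$. On the set in (9), this integrand is at least $\|x'\|^2/(2^{3/2}s)$. The claim follows.

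Now let $u=\|x'\|/\|x\|$, with $u=\infty$ when $x=0$, and put $W=h^2\|x'\|^2\min(1,h^2u^2)$. By (9),

$$
\int_IW\,d\tau=2h^4\int_0^{1/h}a\int_{\{u\ge a\}}\|x'\|^2\,d\tau\,da\le6h^3E_i. \tag{10}
$$

**Taylor approximation.** The $i$th component of $\Phi(q_\tau)$ is $f_\omega(x(\tau))$, where $f_\omega(x)=\|x\|^{1+2\mathrm i\omega}$. Put $\gamma=(1+4\omega^2)^{1/2}$. The function $f_\omega$ is $\gamma$-Lipschitz. Away from zero, its second derivative satisfies $|f_\omega''(x)[v,v]|\le\gamma^2\|v\|^2/\|x\|$.

Set $f_\omega'(0)=0$. Using Taylor's theorem when $\|v\|\le\|x\|/2$ and the Lipschitz bound otherwise, we obtain

$$
|f_\omega(x+v)-f_\omega(x)-f_\omega'(x)v|\le4\gamma^2\min\bigl(\|v\|,\|v\|^2/\|x\|\bigr).
$$

In each block $B$, choose a point $t$ where $W(t)$ is at most its average over $B$. For $\tau\in B$, define

$$
g(\tau)(i,\omega)=f_\omega(x(t))+(\tau-t)f_\omega'(x(t))x'(t).
$$

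We have $x(\tau)=x(t)+(\tau-t)x'(t)+e$, with $\|e\|^2\le h^3\int_B\|x''\|^2$. The error in this component is therefore at most $\gamma\|e\|+4\gamma^2\sqrt{W(t)}$.

The density $\operatorname{sech}(\pi\omega)$ has mass 1 and second moment $1/4$. Hence $\int\gamma^2d\nu=1/2$ and $\int\gamma^4d\nu=1$. Throughout $B$, the squared error in $L^2(\nu)$ is at most

$$
h^3\int_B\|x''\|^2d\tau+\frac{32}{h}\int_BW\,d\tau .
$$

Sum over bins and blocks, and multiply by $1/J=h/2$. By (8) and (10), the result is at most

$$
\frac{h^4\Omega^4}{16}+120h^3\Omega^3=(\Omega/J)^4+960(\Omega/J)^3\le961(\Omega/J)^3 .\qquad∎
$$

## Appendix B. Proof of the Generalization Bound

We prove Theorem 4. Group the $K$ cells into $J$ blocks of $k$ consecutive cells, and put $h=2/J$ and $\Delta=31(\Omega/J)^{3/2}$.

For $\mathcal H$-valued functions of a condition and its target, let $\|\cdot\|$ be the $L^2$ norm under the test distribution. Let $\|\cdot\|_K$ be the root mean square on the training data. Denote by $\mathcal V$ the space of functions $I\to\mathcal H$ that are affine on each block.

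**Comparison of norms.** If $v\in\mathcal V$ has slope $v_1$ on a block, its mean square there is at least $h^2\|v_1\|_{\mathcal H}^2/12$. Replacing $v$ on each cell by its value at the training point changes it by at most $(h/k)\|v_1\|_{\mathcal H}$. The resulting step function has norm $\|v\|_K$. Hence, for every training sample,

$$
(1-\alpha)\|v\|\le\|v\|_K,\qquad \alpha=\sqrt{12}/k\le\tfrac12. \tag{11}
$$

**Sampling fluctuation.** Fix $q\in\mathcal C$ and let $w=\Phi(p_\tau)-\Phi(q_\tau)$, with training values $w_j$. Then $\|w\|^2=\mathbb E\|w\|_K^2=R(q)$. Define

$$
Z=\sup_{v\in\mathcal V,\ \|v\|\le1}|\langle w,v\rangle_K-\langle w,v\rangle| .
$$

The normalized constant and centered linear functions on the blocks form a scalar orthonormal system $\phi_1,\dots,\phi_{2J}$, with $\sum_a\phi_a^2\le4J$. Expanding $v$ in this system and using independence gives

$$
\mathbb EZ^2=\sum_a\mathbb E\Bigl\|\frac1K\sum_j\bigl(\phi_a(\tau_j)w_j-\mathbb E[\phi_a(\tau_j)w_j]\bigr)\Bigr\|_{\mathcal H}^2
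\le\frac{4J}{K}R(q)=\frac{4R(q)}k. \tag{12}
$$

**The empirical minimizer.** Apply Lemma 8 to $\hat q$ and $q$ to write $\Phi(\hat q)-\Phi(q)=v+e$, with $v\in\mathcal V$. Every block contains exactly $k$ training points, so both $\|e\|$ and $\|e\|_K$ are at most $2\Delta$. Near-minimality of $\hat q$ gives

$$
\|w-v\|_K\le Y:=\|w\|_K+\sqrt\xi+2\Delta .
$$

Thus $\|v\|_K\le2Y$. By (11), $\|v\|\le4Y$ and

$$
\|v\|^2-\|v\|_K^2\le6\alpha\|v\|_K^2\le84Y^2/k .
$$

Expanding the squares now yields

$$
\begin{aligned}
\|w-v\|^2&=\|w-v\|_K^2+(\|w\|^2-\|w\|_K^2)+2(\langle w,v\rangle_K-\langle w,v\rangle)+(\|v\|^2-\|v\|_K^2)\\
&\le Y^2+(\|w\|^2-\|w\|_K^2)+8ZY+84Y^2/k=:X .
\end{aligned}
$$

Put $Y_0=\sqrt{R(q)}+\sqrt\xi+2\Delta$. Minkowski's inequality gives $\mathbb EY^2\le Y_0^2$. The term $\|w\|^2-\|w\|_K^2$ has mean zero. By (12) and Cauchy–Schwarz,

$$
\mathbb EX\le Y_0^2\Bigl(1+\frac{16}{\sqrt k}+\frac{84}k\Bigr)\le Y_0^2\Bigl(1+\frac{10}{\sqrt k}\Bigr)^2 .
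$$

Finally, $\sqrt{R(\hat q)}\le\sqrt X+2\Delta$. Apply Minkowski's inequality once more and take the infimum over $q$. Since $4\Delta=124(k\Omega/K)^{3/2}$, this proves (6). ∎

## Appendix C. Proof of the Lower Bound

We prove Theorem 5 by hiding independent perturbations near the zeros of the bin probabilities.

**Construction.** Put $N=\lceil12K/m\rceil\le13K/m$ and $t=1/(2500AN)$. Partition $\mathbb R/4\mathbb Z$ into $mN$ equal arcs $Z_a$, centered at $y_a=4a/(mN)$ for $0\le a<mN$. Define

$$
\theta_a=\frac{m\pi(\tau-y_a)}4,\qquad F_a=\frac{\sin^2\theta_a}{m^2\sin^2(\theta_a/m)} .
$$

The $F_a$ are Fejér kernels of degree $m-1$. For each $0\le i<N$, they satisfy $\sum_{a\equiv i}F_a=1$, with congruence modulo $N$. On $Z_a$ we may take $|\theta_a|\le\pi/(2N)$, so

$$
F_a\ge(\sin\theta_a/\theta_a)^2\ge\cos^2\theta_a .
$$

For $\sigma\in\{0,1\}^{mN}$, set

$$
q^\sigma(i)=\frac{\sin^2\theta_i+t^2\sum_{a\equiv i}\sigma_aF_a}{4N},\qquad
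p^\sigma(i)=\frac{\sin^2\theta_i+t^2\sum_{a\equiv i}\sigma_aF_a\mathbf 1_{Z_a}}{4N}.
$$

One further bin holds the remaining mass, which is at least $1/2$. Then $q^\sigma\in\mathcal C_m$, and we take $p^\sigma$ as the target.

**The best prior has small error.** Fix $\tau\in Z_a$ and let $i\equiv a$. We bound the terms of $T(p^\sigma,q^\sigma)$.

- Bin $i$ contributes at most $t^4/(4N)$, because $1-F_a\le\sin^2\theta_i$.
- A bin $i'$ at cyclic distance $l\ge1$ from $i$ has $|\sin\theta_{i'}|\ge(2l-1)/N$. It contributes at most $t^4N/[4(2l-1)^2]$. There are at most two such bins for each $l$.
- The remaining bin contributes at most $t^4/16$.

The sum is at most $t^4[1/(4N)+\pi^2N/16+1/16]\le t^4N$. By (1),

$$
A\inf_{\mathcal C_m}R\le At^4N/2=t^3/5000. \tag{13}
$$

**Every learner has larger error.** Choose $\sigma$ uniformly. On $Z_a$, the target depends only on $\sigma_a$, so each query reveals at most one bit. At least $mN/2-2-K\ge mN/4$ arcs inside $I$ receive no query. Given the observations, their bits remain uniform.

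In such an arc, the set $|\theta_a|\le t$ has probability $4t/(m\pi)$ under the uniform law on $I$. On this set $F_a\ge1/2$. The two possible probabilities of bin $i\equiv a$ differ by at least $t^2/(8N)$ and sum to at most $3t^2/(4N)$. By (1), the two possible targets have JS at least $t^2/(192N)$.

By (2), any prediction has average JS to these two targets at least one quarter of this value. Summing over the unqueried arcs gives

$$
\mathbb E_\sigma\mathbb ER(\hat q)\ge\frac{mN}4\cdot\frac{4t}{m\pi}\cdot\frac{t^2}{768N}=\frac{t^3}{768\pi}\ge\frac{t^3}{2500}.
$$

Some fixed $\sigma$ has at least this error. Together with (13), its excess error is at least $t^3/5000$. The bound $N\le13K/m$ completes the proof. ∎

## Appendix D. Covering the Family of Attractors

We use the standard dissipative estimates [20, 21]. Uniformly over the stated parameter ranges, the Lorenz attractors are bounded, and the KS and Kolmogorov attractors are bounded in every Sobolev space $H^j$. For Lorenz-63, $\mathcal A$ is thus a bounded subset of $\mathbb R^4$, which proves (5).

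For the other two systems, we apply the usual smoothing argument [24], with $\lambda$ included in the state. Let $w$ be the difference of trajectories on $A_\lambda$ and $A_{\lambda'}$. It solves a linear parabolic equation with uniformly smooth coefficients and a source of size $O(|\lambda-\lambda'|)$ in each $H^j$. The energy estimate gives

$$
\frac d{dt}\|w\|_{H^j}^2+c\|w\|_{H^{j+1}}^2\le C_j\bigl(\|w\|_{H^j}^2+|\lambda-\lambda'|^2\bigr).
$$

Let $s$ be the integer Sobolev order chosen in Section 3.1. Integrate this estimate for $j=s$, and then for $j=s+1$ after multiplying by $t$. This yields

$$
\|w(1)\|_{H^{s+1}}\le C'\bigl(\|w(0)\|_{H^s}+|\lambda-\lambda'|\bigr).
$$

The time-one map, extended to leave $\lambda$ fixed, sends $\mathcal A$ onto itself. By the last estimate, it is Lipschitz on $\mathcal A$ from $H^s\times\mathbb R$ to $H^{s+1}\times\mathbb R$, with some constant $\Lambda_0$. By compact embedding, a ball of radius $\Lambda_0$ in the latter space is covered by a finite number $N_0\ge2$ of balls of radius $1/4$ in the former.

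Take a cover of $\mathcal A$ by balls of radius $\varrho$ centered in $\mathcal A$. Apply the time-one map, cover each image by $N_0$ balls of radius $\varrho/4$, and recenter these in $\mathcal A$. The result is a cover of radius $\varrho/2$ with at most $N_0$ times as many balls. Iterating from a single ball proves (5) with $d=\log_2N_0$. ∎
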